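\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\hb}{\hat\beta}
\newcommand{\hw}{\hat w}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\kMT}{\kappa_{\rm MT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An Exact Oracle Inequality and Optimal Rates\\ under Group Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Group Lasso in Gaussian linear regression with
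fixed design. We prove an oracle inequality with leading constant one
that holds for every design matrix, every partition into groups and
all positive values of the tuning parameters. Its remainder consists
of a compatibility term, the variance of least squares on the relevant
groups, and the risks that the other groups would incur if each were
fitted alone to pure noise. When these other groups are orthogonal to
each other and to the relevant ones, the remainder equals the
worst-case risk. The proof rests on a new Gaussian inequality: the mean
squared distance from a standard Gaussian vector to an intersection of
symmetric convex sets is at most the sum of the mean squared distances
to the sets.

As a consequence, the logarithmic gap in the oracle inequalities of
Lounici, Pontil, Tsybakov and van de Geer disappears under their own
restricted eigenvalue assumption. For prediction, a compatibility
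condition on the true support suffices, which is new also for the usual
Lasso. In multi-task learning we give a convex program that adapts to
the unknown sparsity and, under a coherence condition, we find the
minimax rate in all mixed $(2,p)$-norms, uniformly in
$1\le p\le\infty$.
\end{abstract}

\section{Introduction}

Consider the linear model
\begin{equation}\label{eq:model}
y=X\beta^*+W,
\end{equation}
where $X$ is a known $N\times K$ matrix and $W$ is a noise vector.
Suppose that the $K$ variables are divided into $M$ known groups and
that $\beta^*$ vanishes outside at most $s$ of them. The standard
convex estimator for this situation is the Group Lasso \cite{YL}.
Lounici, Pontil, Tsybakov and van de Geer \cite{LPTV} bounded its
prediction and estimation errors under a restricted eigenvalue (RE)
assumption. Their leading example is multi-task learning, in which $T$
regressions with $n$ observations each share $s$ relevant variables.
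There, their upper bound on the prediction error and their minimax lower
bound are, respectively, of order
\[
\frac{\sigma^2s}{n}\Big(1+\frac{\log M}{T}\Big)
\qquad\text{and}\qquad
\frac{\sigma^2s}{n}\Big(1+\frac{\log(eM/s)}{T}\Big).
\]
They conjectured that the second expression is the correct one.

For an orthogonal design one knows much more than a rate. The estimator
is then soft thresholding, and its worst-case risk over a given support
is exactly a sum of three terms: the squared shrinkage bias, the
variance of least squares on the support, and the risk of thresholding
pure noise in the remaining coordinates \cite{DJ}. This formula is valid
for every threshold. The usual analyses of correlated designs do not
preserve it, because they require the penalty to dominate the noise,
either group by group or through order statistics.

In this paper we show that the formula survives, as an upper bound, for
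all designs. The design enters through a compatibility constant in the
bias term, and the correlations between irrelevant groups cannot make
the noise term larger than it is for orthogonal groups.

\subsection{Outline of the main results}

\begin{itemize}
\item Theorem \ref{th:main} is an oracle inequality for arbitrary
designs, groups and tuning parameters. Theorem \ref{th:lower} shows that
it is attained, with all its constants, by block orthogonal designs.

\item Theorem \ref{th:RE} improves Theorems 3.1 and 3.2 of \cite{LPTV}.
It uses only their Assumption RE($s$), replaces $\log M$ by $\log(M/s)$
and has constant one in front of the approximation error. Theorem
\ref{th:threshold} shows that the factor $3/2$ in its tuning rule cannot
be lowered.

\item In multi-task learning, the Group Lasso attains the lower bounds
of \cite{LPTV} for prediction and for the $(2,p)$-norms with $p\le2$
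(Corollary \ref{co:MT}). So does a convex program that does not use $s$
(Theorem \ref{th:adapt}).

\item Under a coherence condition, the logarithmic term in the minimax
rate for the $(2,p)$-norm is $\log(eM/s)+\min(p,\log s)$ (Theorem
\ref{th:p}). The conjectured factor is thus correct for each fixed
finite $p$, while $\log M$ is needed for $p=\infty$.

\item The main tool is Lemma \ref{lem:gauss}. For closed convex
symmetric sets $C_j$ and a standard Gaussian vector $\xi$, it states
that
\begin{equation}\label{eq:intro}
\E\dist^2\Big(\xi,\bigcap_jC_j\Big)\le\sum_j\E\dist^2(\xi,C_j).
\end{equation}
\end{itemize}

\subsection{Previous work}

The conjectured prediction rate was first attained by Rigollet and
Tsybakov \cite{RT}. They need no assumption on the design, but their
estimator is an exponentially weighted average over all sparsity
patterns. For the usual Lasso, Bellec, Lecu\'e and Tsybakov \cite{BLT}
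obtained the factor $\log(M/s)$ under conditions of the RE type
\cite{BRT}, and Bellec \cite{Bellec} obtained the sharp asymptotic
constant. For group penalties, rates with $\log(M/s)$ are due to Bellec
and Kuchibhotla \cite{BK}, Dedieu \cite{Dedieu} and Li, Zhang and Yin
\cite{LZY}. These three papers bound the design from below on cones such
as $\{\|\Delta\|_{2,1}\le c\sqrt s\|\Delta\|\}$, which involve all
supports at once and are larger than the cones of \cite{LPTV}.

Under the weaker compatibility condition, which concerns a single
support, the best bounds that we know of require a tuning parameter above
the universal threshold and therefore contain $\log M$; see
\cite{DHL,BLT} and the discussion in \cite{Bellec}. Bellec \cite{Bellec}
also proved that the compatibility constant cannot be avoided. Recently,
Lecu\'e and Shang \cite{LS} described the error of the Lasso up to
multiplicative constants for a wide range of tuning parameters. Their
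rate is made of terms of the same kind as ours, but their design is
random Gaussian with diagonal covariance.

The deterministic part of our argument combines known ideas. Leading
constant one is obtained as in \cite{KLT}. The projection on the relevant
columns and the weighted compatibility constant come from Dalalyan,
Hebiri and Lederer \cite{DHL}. Oymak and Hassibi \cite{OH} expressed the
worst-case risk of proximal denoising as a mean squared distance to a
subdifferential. Our contribution is the bound \eqref{eq:intro} on such
distances, which we have not found in the literature, and its
consequences. Its relation to the Gaussian correlation inequality
\cite{Royen} is discussed in Section \ref{sec:gauss}.

\subsection{Plan of the paper}

Section \ref{sec:method} fixes the notation. Section \ref{sec:oracle}
contains the oracle inequalities, and Section \ref{sec:MT} applies them
to multi-task learning. Section \ref{sec:p} is devoted to mixed norms.
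In Section \ref{sec:lower} we examine the sharpness of the bounds, and in
Section \ref{sec:noise} we relax the assumption on the noise. Inequality
\eqref{eq:intro} is proved in Section \ref{sec:gauss}, independently of
the rest of the paper.

\section{Method}\label{sec:method}

Let $G_1,\dots,G_M$ be a partition of $\{1,\dots,K\}$. For
$\beta\in\R^K$, write $\beta^j$ for its restriction to $G_j$ and
$\|\beta\|_{2,p}$ for the $\ell_p$ norm of the vector of Euclidean norms
$(\|\beta^j\|)_{j\le M}$. Let $J(\beta)=\{j:\beta^j\ne0\}$ and
$M(\beta)=|J(\beta)|$. For $J\subseteq\{1,\dots,M\}$, the vector
$\beta_J$ agrees with $\beta$ on the groups in $J$ and is zero elsewhere.

The matrix $X$ is deterministic. Except in Section \ref{sec:noise},
$W=\sigma\xi$ with $\xi\sim\mathcal N(0,I_N)$ and $\sigma>0$. We
normalize by setting
\[
A=X/\sqrt N,\qquad Y=y/\sqrt N,\qquad Z=W/\sqrt N,\qquad
\eps=\sigma/\sqrt N,
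\]
so that $Y=A\beta^*+Z$ and $Z=\eps\xi$. Let $A_j$ be the submatrix of
$A$ with columns in $G_j$, and let $\Psi_j=A_j^\top A_j$. The norm of a
matrix is its spectral norm. We denote by $V_J$ the span of the columns
of the $A_j$, $j\in J$, and by $d_J$ its dimension.

Given $\lam_1,\dots,\lam_M>0$, the Group Lasso is any solution $\hb$ of
\begin{equation}\label{eq:GL}
\min_{\beta\in\R^K}\ \|A\beta-Y\|^2+2\Omega(\beta),
\qquad \Omega(\beta)=\sum_{j=1}^M\lam_j\|\beta^j\|.
\end{equation}
In terms of the residual $\hw=Y-A\hb$, the optimality conditions read
\begin{equation}\label{eq:KKT}
\|A_j^\top\hw\|\le\lam_j,\qquad
\ip{A_j^\top\hw}{\hb^j}=\lam_j\|\hb^j\|,\qquad j=1,\dots,M.
\end{equation}
For $\mu\ge0$, define
\[
C_j(\mu)=\{v\in\R^N:\|A_j^\top v\|\le\mu\},\qquad
\rho_j(\mu)=\E\dist^2(\eps\xi,C_j(\mu)).
\]
By \eqref{eq:KKT}, $\hw$ is the projection of $Y$ on
$\bigcap_jC_j(\lam_j)$. Hence $\rho_j(\mu)$ is the prediction risk of
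the Group Lasso with parameter $\mu$ when the $j$-th group is fitted
alone to pure noise. If $\Psi_j=\psi I_T$, then
$\rho_j(\mu)=\E(\eps\chi_T-\mu/\sqrt\psi)_+^2$, where $\chi_T^2$ is a
chi-square variable with $T$ degrees of freedom. In general, Lemma
\ref{lem:rho} gives, for $L\ge0$,
\begin{equation}\label{eq:rho}
\rho_j(\mu)\le\frac{\eps^2}2e^{-L}\quad\text{if}\quad
\mu\ge\nu_j(L):=\eps\Big(\sqrt{\tr\Psi_j}+\sqrt{2L\|\Psi_j\|}\Big).
\end{equation}

\subsection{Multi-task learning}\label{sec:MTmodel}

Here we observe $y_t=X_t\beta_t^*+W_t$ for $t=1,\dots,T$, where $X_t$ is
an $n\times M$ matrix whose columns have norm $\sqrt n$. This is model
\eqref{eq:model} with $N=nT$, $K=MT$ and $X$ block diagonal. The $j$-th
group collects the coefficients of the $j$-th variable in all tasks, so
that $\Psi_j=I_T/T$. All the $\lam_j$ are taken equal to one value
$\lam$. For $1\le k\le M$ we set
\begin{equation}\label{eq:m}
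m_k=\frac\sigma{\sqrt n}\bigg(1+\sqrt{\frac{2\log(eM/k)}T}\bigg)
=\sqrt T\,\nu_j\big(\log(eM/k)\big).
\end{equation}

\section{Sparsity oracle inequalities}\label{sec:oracle}

Let $J\subseteq\{1,\dots,M\}$ and let $\mu=(\mu_j)_{j\notin J}$ satisfy
$0\le\mu_j\le\lam_j$. One may think of $\mu_j$ as the share of $\lam_j$
that is spent on the noise. Define $B(J,\mu)$ as the smallest $B\ge0$
such that
\begin{equation}\label{eq:B}
\sum_{j\in J}\lam_j\|\Delta^j\|-\sum_{j\notin J}(\lam_j-\mu_j)\|\Delta^j\|
\le B\,\|A\Delta\|\qquad\text{for all }\Delta\in\R^K,
\end{equation}
with $B(J,\mu)=\infty$ if there is none. Up to normalization, it is the
reciprocal of a compatibility constant. We compare it with the assumption
of \cite{LPTV}.

\begin{assumption}[RE($s$)]\label{ass:RE}
There is $\kappa>0$ such that $\|A\Delta\|\ge\kappa\|\Delta_J\|$
whenever $|J|\le s$ and $\Omega(\Delta_{J^c})\le3\Omega(\Delta_J)$.
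\end{assumption}

Put $\Lambda_J^2=\sum_{j\in J}\lam_j^2$. Under RE($s$),
\begin{equation}\label{eq:BRE}
B(J,\mu)\le\Lambda_J/\kappa\qquad
\text{if $|J|\le s$ and $\mu_j\le2\lam_j/3$ for all $j\notin J$}.
\end{equation}
Indeed, if the left side of \eqref{eq:B} is positive, then $\Delta$ lies
in the cone of Assumption \ref{ass:RE}, and
$\Omega(\Delta_J)\le\Lambda_J\|\Delta_J\|$. There is no converse:
duplicating a group outside $J$ leaves $B(J,\mu)$ unchanged and destroys
RE($1$).

The noise will be measured by its distance to the closed convex symmetric
set
\[
C(J,\mu)=V_J^\perp\cap\bigcap_{j\notin J}C_j(\mu_j).
\]
Since $\E\dist^2(Z,V_J^\perp)=\eps^2d_J$, Lemma \ref{lem:gauss} yields
\begin{equation}\label{eq:ED}
\E\dist^2(Z,C(J,\mu))\le\eps^2d_J+\sum_{j\notin J}\rho_j(\mu_j).
\end{equation}

\begin{lemma}\label{lem:det}
Suppose that $B=B(J,\mu)$ is finite.

(a) If $\theta=\theta_J$ and $\|\theta^j\|\le\lam_j$ for all $j$, then
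there is $u\in\R^N$ with $\|u\|\le B$, $A_j^\top u=\theta^j$ for
$j\in J$, and $\|A_j^\top u\|\le\lam_j-\mu_j$ for $j\notin J$.

(b) For each $\beta\in\R^K$ there is a nonrandom $u$ with $\|u\|\le B$
such that every solution of \eqref{eq:GL} satisfies
\[
\|A(\hb-\beta^*)\|^2\le\|A(\beta-\beta^*)\|^2+4\Omega(\beta_{J^c})
+\dist^2\big(Z,u+C(J,\mu)\big).
\]
\end{lemma}

\begin{proof}
(a) Consider the compact convex set of vectors $A^\top u+z$ with
$\|u\|\le B$, $z_J=0$ and $\|z^j\|\le\lam_j-\mu_j$ for $j\notin J$. Its
support function at $\Delta$ is
$B\|A\Delta\|+\sum_{j\notin J}(\lam_j-\mu_j)\|\Delta^j\|$. By
\eqref{eq:B} this is at least $\ip\theta\Delta$, so the set contains
$\theta$.

(b) Apply (a) with $\theta^j=\lam_j\beta^j/\|\beta^j\|$ for
$j\in J\cap J(\beta)$ and $\theta^j=0$ otherwise. Any $w\in u+C(J,\mu)$
satisfies $A_j^\top w=\theta^j$ for $j\in J$ and
$\|A_j^\top w\|\le\lam_j$ for all $j$. Hence
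\[
\ip w{A\hb}\le\Omega(\hb),\qquad
\ip w{A\beta}\ge\Omega(\beta)-2\Omega(\beta_{J^c}).
\]
By \eqref{eq:KKT}, $\ip\hw{A\hb}=\Omega(\hb)$ and
$\ip\hw{A\beta}\le\Omega(\beta)$. With $h=A(\hb-\beta)$, these four
relations give $\ip{w-\hw}h\le2\Omega(\beta_{J^c})$. Let
$g=A(\hb-\beta^*)$, so that $\hw=Z-g$. Then
\[
\|g\|^2+\|h\|^2-\|g-h\|^2=2\ip gh
\le2\ip{Z-w}h+4\Omega(\beta_{J^c})
\le\|Z-w\|^2+\|h\|^2+4\Omega(\beta_{J^c}).
\]
It remains to note that $g-h=A(\beta-\beta^*)$ and to minimize over $w$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
Let the design, the groups, the parameters $\lam_j>0$ and the vector
$\beta^*$ be arbitrary. For $J\subseteq\{1,\dots,M\}$ and
$0\le\mu_j\le\lam_j$, set
\[
\mathcal R(J,\mu)=B(J,\mu)^2+\frac{\sigma^2d_J}N
+\sum_{j\notin J}\rho_j(\mu_j).
\]
Then, for every $\beta\in\R^K$ and every such $J$ and $\mu$,
\begin{equation}\label{eq:main}
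\frac1N\E\|X(\hb-\beta^*)\|^2\le\frac1N\|X(\beta-\beta^*)\|^2
+4\Omega(\beta_{J^c})+\mathcal R(J,\mu).
\end{equation}
Moreover, for each $x>0$, with probability at least $1-e^{-x}$,
\begin{equation}\label{eq:maindev}
\frac1N\|X(\hb-\beta^*)\|^2\le\frac1N\|X(\beta-\beta^*)\|^2
+4\Omega(\beta_{J^c})+\Big(\sqrt{\mathcal R(J,\mu)}+\eps\sqrt{2x}\Big)^2.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $B(J,\mu)<\infty$. Let $u$ be given by Lemma
\ref{lem:det}(b), and let $\Pi$ be the projection on $C=C(J,\mu)$. As $C$
is symmetric, $Z-\Pi Z$ is an odd function of $Z$ and has mean zero.
Therefore, by \eqref{eq:ED},
\[
\E\dist^2(Z,u+C)\le\E\|Z-\Pi Z-u\|^2=\E\dist^2(Z,C)+\|u\|^2
\le\mathcal R(J,\mu).
\]
This proves \eqref{eq:main}. Lemma \ref{lem:conc}, applied to
$\dist(\cdot,u+C)$, gives \eqref{eq:maindev}.
\end{proof}

The proof is unchanged if $X\beta^*$ is replaced by an arbitrary mean
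vector. Three special cases are worth recording.

First, the choice $J=\emptyset$, $\beta=\beta^*$, $\mu_j=\lam_j$ gives
the slow rate bound $4\Omega(\beta^*)+\sum_j\rho_j(\lam_j)$ for every
design. In particular, at $\beta^*=0$ the risk is at most
$\sum_j\rho_j(\lam_j)$, which is its value when the groups are mutually
orthogonal.

Second, let $A$ be the identity, let the groups be singletons, and take
$\lam_j=\mu_j=\lam$ and $\beta=\beta_J^*$. Minimizing over $J$ gives
$\sum_j\min\{(\beta^*_j)^2+\rho_j(\lam),\,\lam^2+\eps^2\}$, the classical
bound for soft thresholding \cite{DJ}.

Third, consider the usual Lasso, with $\|A_j\|\le1$ and $\lam_j=\lam$.
Let $J=J(\beta^*)$ have $s<M$ elements. Assume only that, for some
$c_0>1$ and $\phi>0$,
\[
\|\Delta_J\|_1-\|\Delta_{J^c}\|_1/c_0\le\sqrt s\,\|A\Delta\|/\phi
\qquad\text{for all }\Delta .
\]
Take $\mu_j=\eps\sqrt{2\log(M/s)}$ and $\lam=c_0\mu_j/(c_0-1)$. Since
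$\E(\chi_1-t)_+^2\le e^{-t^2/2}$ for $t\ge0$, we obtain
\begin{equation}\label{eq:lasso}
\frac1N\E\|X(\hb-\beta^*)\|^2\le\frac{\sigma^2s}N
\bigg[\Big(\frac{c_0}{c_0-1}\Big)^2\,\frac{2\log(M/s)}{\phi^2}+2\bigg].
\end{equation}

We turn to Assumption \ref{ass:RE} and to the estimation errors. Write
$\lam_{\min}=\min_j\lam_j$, $\psi=\max_j\|\Psi_j\|$ and
$\phi_{\max}=\|A\|^2$.

\begin{theorem}\label{th:RE}
Let RE($s$) hold for some $1\le s\le M$. Let $L_j\ge0$ satisfy
$\sum_je^{-L_j}\le s$; for example, $L_j=\log(M/s)$.

(a) If $\lam_j\ge\frac32\nu_j(L_j)$ for all $j$, then for every $\beta^*$
\[
\frac1N\E\|X(\hb-\beta^*)\|^2\le\inf_{M(\beta)\le s}
\bigg\{\frac1N\|X(\beta-\beta^*)\|^2+\frac{\Lambda_{J(\beta)}^2}{\kappa^2}
+\frac{\sigma^2}N\Big(d_{J(\beta)}+\frac s2\Big)\bigg\}.
\]

(b) Let $\lam_j\ge2\nu_j(L_j)$ for all $j$, and let $J=J(\beta^*)$ have
at most $s$ elements. There is a random variable $D\ge0$ with
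\[
\E D^2\le\eps^2(d_J+s/2),\qquad
\Prob\Big(D>\eps\sqrt{d_J+s/2}+\eps\sqrt{2x}\Big)\le e^{-x}\quad(x>0),
\]
such that, with $r=\Lambda_J/\kappa+D$, every solution of \eqref{eq:GL}
satisfies
\begin{gather}
\frac1N\|X(\hb-\beta^*)\|^2\le r^2,\qquad
\Omega(\hb-\beta^*)\le3r^2,\qquad
M(\hb)\le\frac{4\phi_{\max}r^2}{\lam_{\min}^2},\label{eq:RE1}\\
\|\hb-\beta^*\|\le\frac r\kappa+\frac1{\lam_{\min}\sqrt s}
\Big(\frac32r^2+\frac{2\sqrt\psi}\kappa D^2\Big).\label{eq:RE2}
\end{gather}
\end{theorem}

\begin{proof}
Part (a) follows from \eqref{eq:main} with $J=J(\beta)$ and
$\mu_j=2\lam_j/3$, in view of \eqref{eq:rho} and \eqref{eq:BRE}.

For (b), take $\mu_j=\lam_j/2$. Let $v$ be the projection of $Z$ on
$C(J,\mu)$, and put $e=Z-v$ and $D=\|e\|$. The bounds on $D$ follow from
\eqref{eq:ED}, \eqref{eq:rho} and Lemma \ref{lem:conc}. Set
\[
\Delta=\hb-\beta^*,\qquad g=A\Delta,\qquad a=\Omega(\Delta_J),\qquad
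b=\Omega(\Delta_{J^c}).
\]
By \eqref{eq:KKT}, $\ip\hw g\ge\Omega(\hb)-\Omega(\beta^*)\ge b-a$. Also
$\ip vg\le b/2$ and $\hw=v+e-g$. Hence
\begin{equation}\label{eq:basic}
\|g\|^2+b/2\le\ip eg+a.
\end{equation}
By \eqref{eq:BRE}, $a\le b/3+\Lambda_J\|g\|/\kappa$, so that
\begin{equation}\label{eq:basic2}
\|g\|^2+b/6\le\ip eg+\Lambda_J\|g\|/\kappa\le r\|g\|.
\end{equation}
It follows that $\|g\|\le r$, $b\le3r^2/2$ and
$a+b\le4b/3+r\|g\|\le3r^2$.

If $\hb^j\ne0$, then $\|A_j^\top\hw\|=\lam_j$, and thus
$\|A_j^\top(e-g)\|\ge\lam_j/2$. Summing the squares gives
$\lam_{\min}^2M(\hb)\le4\phi_{\max}\|e-g\|^2$. By \eqref{eq:basic2},
\[
\|e-g\|^2\le D^2+2\Lambda_J\|g\|/\kappa-\|g\|^2
\le D^2+\Lambda_J^2/\kappa^2\le r^2,
\]
which completes the proof of \eqref{eq:RE1}.

To prove \eqref{eq:RE2}, let $I$ index the $s$ largest of the numbers
$\lam_j\|\Delta^j\|$. Put $a'=\Omega(\Delta_I)\ge a$,
$b'=\Omega(\Delta_{I^c})\le b$ and $S=a'+b'=a+b$. Then
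\begin{equation}\label{eq:tail}
\lam_{\min}^2\|\Delta_{I^c}\|^2\le a'b'/s\le S^2/(4s)\le9r^4/(4s).
\end{equation}
If $b\le3a$, then $b'\le3a'$ and RE($s$) gives $\|\Delta_I\|\le r/\kappa$.
If $b>3a$, then \eqref{eq:basic} gives $\|g\|^2+b/6\le D\|g\|$, whence
$S\le4b/3\le2D^2$. In this case we move $\Delta$ into the cone by a
random perturbation of Maurey's type. Let $t=S/(s\lam_{\min})$. Let
$\eta=\eta_I$ have as its blocks fixed vectors of norm $t$ multiplied by
independent symmetric signs. For all values of the signs,
$\Omega(\Delta_I+\eta)\ge S-a'=b'$, so RE($s$) applies to $\Delta+\eta$:
\[
\kappa\|\Delta_I+\eta\|\le\|g\|+\|A\eta\|.
\]
The mean of $\|A\eta\|^2$ over the signs is at most $s\psi t^2$.
Averaging and using Jensen's inequality on both sides, we get
$\kappa\|\Delta_I\|\le r+2\sqrt\psi D^2/(\lam_{\min}\sqrt s)$. In either
case, \eqref{eq:RE2} follows by adding the bound from \eqref{eq:tail}.
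\end{proof}

Assumption RE($s$) implies $\Psi_j\succeq\kappa^2I$, so in part (a) we
have $\eps^2d_J\le\frac49\Lambda_J^2/\kappa^2$. The remainder there is
thus at most $\frac{13}9\Lambda_J^2/\kappa^2+\sigma^2s/(2N)$. The
corresponding remainder in the probability bound of
\cite[Theorem 3.1]{LPTV} is $16\Lambda_J^2/\kappa^2$, with larger
$\lam_j$. The extension in \cite[Theorem 3.2]{LPTV} has the factor $2$ in
front of the approximation error and needs a wider cone. Finally,
\eqref{eq:RE2} does not need RE($2s$).

\section{Sparsity oracle inequalities for multi-task learning}
\label{sec:MT}

In the model of Section \ref{sec:MTmodel}, Assumption \ref{ass:RE} does
not depend on $\lam$. As in \cite{LPTV}, we put $\kMT=\sqrt T\kappa$ and
$\phi_{\rm MT}=T\phi_{\max}$. The normalization of the columns implies
$\kMT\le1$.

\begin{corollary}\label{co:MT}
Let RE($s$) hold, let $M(\beta^*)\le s$ and take $\lam=2m_s/\sqrt T$.
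With probability at least $1-(s/(eM))^s$, every solution of
\eqref{eq:GL} satisfies, for all $1\le p\le2$,
\[
\frac{\|X(\hb-\beta^*)\|^2}{nT}\le\frac{11\,s\,m_s^2}{\kMT^2},\qquad
\frac{\|\hb-\beta^*\|_{2,p}}{\sqrt T}\le\frac{17\,s^{1/p}m_s}{\kMT^2},
\qquad M(\hb)\le\frac{11\,\phi_{\rm MT}\,s}{\kMT^2}.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:RE}(b) with $L_j=\log(eM/s)$ and $x=s\log(eM/s)$.
We have $\Lambda_J/\kappa\le2\sqrt s\,m_s/\kMT$ and $d_J\le sT$. With the
stated probability $D^2\le\frac32sm_s^2$, and then
$r^2\le11sm_s^2/\kMT^2$. Substitution in \eqref{eq:RE1} and
\eqref{eq:RE2}, with $\psi=1/T$, gives the claims for $p=1$ and $p=2$.
The other values follow from
$\|\Delta\|_{2,p}\le\|\Delta\|_{2,1}^{2/p-1}\|\Delta\|^{2-2/p}$.
\end{proof}

For well-conditioned designs, these rates coincide with the lower bounds
of \cite[Theorem 6.1]{LPTV}. The choice of $\lam$ involves $s$, but this
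knowledge can be dispensed with. Put
$\mathcal C_k=\bigcap_jC_j(m_k/\sqrt T)$ and, in the spirit of the
Dantzig selector \cite{CT}, let $\tilde\beta$ solve
\begin{equation}\label{eq:adapt}
\min\Big\{\|\beta\|_{2,1}:\ \dist(Y-A\beta,\mathcal C_k)\le\sqrt k\,m_k
\ \text{ for }k=1,\dots,M\Big\}.
\end{equation}
This is a second-order cone program that uses neither $s$ nor $\kappa$.
Any least squares solution is feasible for it.

\begin{theorem}\label{th:adapt}
With probability at least $1-1/M$, for every $s\ge M(\beta^*)$ such that
RE($s$) holds and every $1\le p\le2$,
\[
\frac{\|X(\tilde\beta-\beta^*)\|^2}{nT}\le\frac{36\,s\,m_s^2}{\kMT^2},
\qquad
\frac{\|\tilde\beta-\beta^*\|_{2,p}}{\sqrt T}
\le\frac{12\,s^{1/p}m_s}{\kMT^2}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:gauss} and \eqref{eq:rho},
$\E\dist^2(Z,\mathcal C_k)\le\eps^2k$. Since
$\sqrt k\,m_k\ge\eps\sqrt k+\eps\sqrt{2k\log(eM/k)}$, Lemma
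\ref{lem:conc} shows that $\beta^*$ violates the $k$-th constraint with
probability at most $(k/(eM))^k\le ke^{-k}/M$. These numbers sum to less
than $1/M$.

Suppose that $\beta^*$ is feasible. Let $\Delta=\tilde\beta-\beta^*$ and
let $I$ index its $s$ largest blocks. From
$\|\tilde\beta\|_{2,1}\le\|\beta^*\|_{2,1}$ we get
$\|\Delta_{I^c}\|_{2,1}\le\|\Delta_I\|_{2,1}$. Therefore
\[
\|\Delta\|_{2,1}\le2\sqrt s\,\|\Delta_I\|,\qquad
\|\Delta\|^2\le2\|\Delta_I\|^2,\qquad
\|\Delta_I\|\le\sqrt T\,\|A\Delta\|/\kMT.
\]
The $s$-th constraint, used for both $\tilde\beta$ and $\beta^*$, shows
that $A\Delta$ is within distance $2\sqrt s\,m_s$ of $2\mathcal C_s$.
Hence
\[
\|A\Delta\|^2\le2\sqrt s\,m_s\|A\Delta\|
+\frac{2m_s}{\sqrt T}\|\Delta\|_{2,1}
\le\frac{6\sqrt s\,m_s}{\kMT}\|A\Delta\|.
\]
The bounds follow, by interpolation for $1<p<2$.
\end{proof}

\section{Minimax rates in mixed norms}\label{sec:p}

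We stay with the multi-task model. To treat $p>2$ we use, as in
\cite{LPTV}, a coherence condition. For $1\le p\le\infty$, with
$s^{1/\infty}=1$, define
\[
\varphi_p=\frac{\sigma s^{1/p}}{\sqrt n}
\bigg(1+\frac{\log(eM/s)+\min(p,\log s)}T\bigg)^{1/2}.
\]

\begin{theorem}\label{th:p}
Let $1\le s\le M/2$, and suppose that all off-diagonal entries of the
matrices $X_t^\top X_t/n$ are at most $1/(14s)$ in absolute value. Let
$\hb$ be the Group Lasso with $\lam=2m_s/\sqrt T$. There are absolute
constants $c,c'>0$ such that, for all $1\le p\le\infty$,
\[
c\,\varphi_p\le\inf_\tau\sup_{M(\beta^*)\le s}
\frac{\E\|\tau-\beta^*\|_{2,p}}{\sqrt T}
\le\sup_{M(\beta^*)\le s}\frac{\E\|\hb-\beta^*\|_{2,p}}{\sqrt T}
\le c'\varphi_p,
\]
where the infimum is over all estimators.
\end{theorem}

\begin{proof}
Write $TA^\top A=I+\Gamma$. By Minkowski's inequality,
$\|(\Gamma\Delta)^j\|\le\|\Delta\|_{2,1}/(14s)$ for all $\Delta$ and $j$.
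On the cone of Assumption \ref{ass:RE} this gives
\[
T\|A\Delta\|^2\ge T\|A\Delta_J\|^2+2\ip{\Delta_J}{\Gamma\Delta_{J^c}}
\ge\|\Delta_J\|^2-\frac{7\|\Delta_J\|_{2,1}^2}{14s}
\ge\frac12\|\Delta_J\|^2,
\]
so RE($s$) holds with $\kMT^2=1/2$. Similarly,
$T\|A\Delta\|^2\le\frac87\|\Delta\|^2$ if $M(\Delta)\le2s$.

\emph{Upper bound.} Let $\Delta=\hb-\beta^*$, $z_j=\|\Delta^j\|/\sqrt T$
and $S=\sum_jz_j$. By Theorem \ref{th:RE}(b),
$\E S\le3\E r^2/(2m_s)\le33sm_s$. The variable
$\sqrt T\|A_j^\top\xi\|$ is distributed as $\chi_T$. Put
\[
\zeta_j=\Big(\sqrt T\|A_j^\top\xi\|-\sqrt T-\sqrt{2\log(eM/s)}\Big)_+ .
\]
From $A^\top A\Delta=A^\top(Z-\hw)$ and \eqref{eq:KKT} we obtain
$z_j\le h+\eps\zeta_j$, where $h=3m_s+S/(14s)$. Thus
$z_j\le\min(z_j,h)+\eps\zeta_j$, and
\[
\|z\|_p\le S^{1/p}h^{1-1/p}+\eps\|\zeta\|_p
\le s^{1/p}(3m_s+S/s)+\eps\|\zeta\|_p .
\]
By Lemma \ref{lem:conc}, $\Prob(\zeta_j>t)\le(s/M)e^{-t^2/2}$ for
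$t\ge0$. Integration gives $\E\zeta_j^q\le(s/M)(2q)^{q/2}$ for $q\ge1$.
With $q=\min(p,1+\log s)$,
\[
\E\|\zeta\|_p\le\E\|\zeta\|_q\le s^{1/q}\sqrt{2q}\le e\,s^{1/p}\sqrt{2q}.
\]
Since $\eps=\sigma/\sqrt{nT}$, it follows that $\E\|z\|_p\le c'\varphi_p$.

\emph{Lower bound.} We use \cite[Theorem 6.1]{LPTV} for the $(2,1)$-norm
and the identity loss function. It states that if $k\le M/2$ and
$\|X\Delta\|^2\le\kappa_2^2n\|\Delta\|^2$ whenever $M(\Delta)\le2k$, then
every estimator $\tau'$ satisfies
\[
\sup_{M(\beta^*)\le k}\E\|\tau'-\beta^*\|_{2,1}/\sqrt T
\ge c_1km_k/\kappa_2
\]
with an absolute constant $c_1>0$. For $k\le s$ we may take
$\kappa_2^2=8/7$. Given $\tau$, let $\tau'$ keep its $k$ largest blocks.
This is a nearest point to $\tau$, in the $(2,p)$-norm, among vectors
with at most $k$ nonzero blocks. For $M(\beta^*)\le k$ we therefore have
\[
\|\tau'-\beta^*\|_{2,1}\le(2k)^{1-1/p}\|\tau'-\beta^*\|_{2,p}
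\le4k^{1-1/p}\|\tau-\beta^*\|_{2,p}.
\]
So the minimax risk is at least $c_1k^{1/p}m_k/(4\kappa_2)$ for each
$k\le s$. Choose $k=\lceil se^{-\ell}\rceil$ with $\ell=\min(p,\log s)$.
Then $k^{1/p}\ge s^{1/p}/e$ and
$\log(eM/k)\ge\log(eM/s)+\ell-\log2$, which gives the claim.
\end{proof}

\section{Lower bounds for the Group Lasso}\label{sec:lower}

We return to general groups and consider the worst-case risk over a
support,
\[
\mathcal R^*(J)=\sup_{J(\beta^*)\subseteq J}\frac1N\E\|X(\hb-\beta^*)\|^2.
\]
For the usual Lasso, the first term of the lower bound below is due to
Bellec \cite{Bellec}. The passage to large signals in the proof follows
the idea of \cite{OH,Bellec}.

\begin{theorem}\label{th:lower}
If $B(J,0)<\infty$, then for all positive $\lam_j$
\[
B(J,0)^2+\frac{\sigma^2d_J}N\le\mathcal R^*(J)\le\inf_\mu\mathcal R(J,\mu).
\]
If, in addition, $A_j^\top A_k=0$ for all $j\notin J$ and $k\ne j$, then
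the second inequality is an equality, and the infimum is attained at
$\mu_j=\lam_j$.
\end{theorem}

\begin{proof}
The upper bound is \eqref{eq:main} with $\beta=\beta^*$. Let
$\theta=\theta_J$ satisfy $\|\theta^j\|=\lam_j$ for $j\in J$, and put
\[
F_\theta=\{w:A_j^\top w=\theta^j\text{ for }j\in J,\
\|A_j^\top w\|\le\lam_j\text{ for }j\notin J\}.
\]
By Lemma \ref{lem:det}(a), this set contains some $w_0$. We first show
that
\begin{equation}\label{eq:face}
\mathcal R^*(J)\ge\E\dist^2(Z,F_\theta).
\end{equation}
Take $\beta^*=t\theta$ and denote the residual by $\hw_t$. By
\eqref{eq:KKT}, $\ip{A\hb}{w_0-\hw_t}\le0$, where
$A\hb=tA\theta+Z-\hw_t$. Hence
\[
t\sum_{j\in J}\big(\lam_j^2-\ip{\theta^j}{A_j^\top\hw_t}\big)
\le-\ip{Z-\hw_t}{w_0-\hw_t}\le\tfrac14\|Z-w_0\|^2 .
\]
As $\|A_j^\top\hw_t\|\le\lam_j$ for all $j$, every limit point of $\hw_t$
as $t\to\infty$ lies in $F_\theta$. Since $A(\hb-\beta^*)=Z-\hw_t$,
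Fatou's lemma gives \eqref{eq:face}.

Given $\Delta$, choose $\theta$ with
$\ip{\theta^j}{\Delta^j}=\lam_j\|\Delta^j\|$ for $j\in J$. Then
$\ip w{A\Delta}\ge\Omega(\Delta_J)-\Omega(\Delta_{J^c})$ for all
$w\in F_\theta$. Therefore
\begin{equation}\label{eq:dual}
\sup_\theta\dist(0,F_\theta)\ge B(J,0).
\end{equation}
All points of $F_\theta$ have the same projection $u_\theta$ on $V_J$.
Splitting $Z$ along $V_J\oplus V_J^\perp$ and applying Jensen's
inequality to the second component, we get
$\E\dist^2(Z,F_\theta)\ge\eps^2d_J+\dist^2(0,F_\theta)$. Together with
\eqref{eq:face} and \eqref{eq:dual}, this proves the lower bound.

Under the orthogonality condition, $\|A\Delta\|\ge\|A\Delta_J\|$, so
$B(J,\mu)$ does not depend on $\mu$. Moreover, $F_\theta$ is a product
along the orthogonal subspaces $V_J$, $V_{\{j\}}$ ($j\notin J$) and their
common orthogonal complement. Thus $\dist(0,F_\theta)=\|u_\theta\|$ and
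\[
\E\dist^2(Z,F_\theta)=\|u_\theta\|^2+\eps^2d_J
+\sum_{j\notin J}\rho_j(\lam_j).
\]
Another use of \eqref{eq:face} and \eqref{eq:dual} completes the proof.
\end{proof}

For correlated designs the bound reserves a part $\lam_j-\mu_j$ of the
penalty for the bias. This too is necessary. By \eqref{eq:lasso} with
$c_0=3$, the Lasso with $\lam=\frac32\eps\sqrt{2\log(M/s)}$ has risk of
order $\eps^2s\log(eM/s)/\kappa^2$ under RE($s$). With a smaller constant
than $3/2$, the logarithm can turn into a power.

\begin{theorem}\label{th:threshold}
For each $0<a<3/2$ there are positive $\kappa_a,c_a,s_a$ with the
following property. If $s\ge s_a$ and $N\ge M\ge2s$, there is an
$N\times M$ matrix $A$ with unit columns that satisfies RE($s$) with
$\kappa=\kappa_a$, for singleton groups and equal weights, and such that
for all $\lam\le a\eps\sqrt{2\log(M/s)}$
\[
\sup_{M(\beta^*)\le s}\frac1N\E\|X(\hb-\beta^*)\|^2
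\ge c_a\frac{\sigma^2s}N\Big(\frac Ms\Big)^{c_a}.
\]
\end{theorem}

\begin{proof}
Choose $\alpha\in(0,1/3)$ with $a(1-\alpha)<1$ and set
$\gamma=(1-\alpha^2/s)^{1/2}$. Let $e_1,\dots,e_N$ be the canonical basis
and $J=\{1,\dots,s\}$. Define $A_i=e_i$ for $i\le s$ and
$A_j=(\alpha/s)\sum_{i\le s}e_i+\gamma e_j$ for $j>s$.

Given $\Delta$, put $\omega=\sum_{j>s}\Delta_j$,
$h=-(\alpha\omega/s)\mathbf 1_J$ and $g=\Delta-h$. Then
$\|A\Delta\|\ge\gamma\|g\|$ and $\|h\|_1=\alpha|\omega|$. If
$\|\Delta_{I^c}\|_1\le3\|\Delta_I\|_1$ with $|I|\le s$, then
\[
(1+\alpha)|\omega|-\sqrt s\|g\|\le\|\Delta\|_1\le4\|\Delta_I\|_1
\le4\alpha|\omega|+4\sqrt s\|g\|.
\]
Hence $\|h\|=\alpha|\omega|/\sqrt s\le5\alpha\|g\|/(1-3\alpha)$ and
$\|\Delta\|\le\frac{1+2\alpha}{1-3\alpha}\|g\|$. So RE($s$) holds with
$\kappa_a=(1-3\alpha)/2$, and in particular $B(J,0)<\infty$.

For $\theta=\lam\mathbf 1_J$, every $w\in F_\theta$ satisfies
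$w_j\le(1-\alpha)\lam/\gamma$ for $s<j\le M$. Choose $s_a$ and $b<1$ such
that $a(1-\alpha)/\gamma\le b$ for all $s\ge s_a$, and let
$t=b\sqrt{2\log(M/s)}$. By \eqref{eq:face},
\[
\mathcal R^*(J)\ge(M-s)\,\eps^2\,\E(\xi_1-t)_+^2
\ge\frac{M\eps^2}{2\sqrt{2\pi}}\,e^{-(t+2)^2/2}.
\]
Since $(t+2)^2\le t^2/b+4/(1-b)$, the right side is at least
$\eps^2s(M/s)^{1-b}$ times a positive constant depending only on $b$.
\end{proof}

\section{Non-Gaussian noise}\label{sec:noise}

The noise enters the results of Sections \ref{sec:oracle} and
\ref{sec:MT} only through its distances to convex sets. This gives an
extension that requires no independence.

\begin{theorem}
Suppose that $\E f(W)\le\E f(\sigma\xi)$ for every convex
$f:\R^N\to\R$. Then Theorems \ref{th:main}, \ref{th:RE}, \ref{th:adapt}
and Corollary \ref{co:MT} remain valid, with $\rho_j$ still defined by
the Gaussian vector $\eps\xi$.
\end{theorem}

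\begin{proof}
The probabilistic steps in their proofs bound the second moment and the
upper tail of $F(Z)$, where $F$ is the distance to a nonrandom closed
convex set. The functions $F^2$ and $e^{tF}$, $t>0$, are convex, so their
expectations at $Z$ are at most those at $\eps\xi$. The second moment
bounds and the Chernoff bound of Lemma \ref{lem:conc} are therefore
unchanged.
\end{proof}

The hypothesis holds for centered Gaussian noise with covariance at most
$\sigma^2I$. By a theorem of van Handel \cite[Theorem 1.1]{vH}, it also
holds with $\sigma=c\sigma_0$, for an absolute constant $c$, whenever $W$
is centered and $\Prob(|\ip vW|>\sigma_0x)\le2e^{-x^2/2}$ for all unit
vectors $v$ and all $x\ge0$. It does not cover the noise with only four
moments considered in \cite{LPTV}.

\section{Gaussian distance inequality}\label{sec:gauss}

\begin{lemma}\label{lem:gauss}
Let $C_1,\dots,C_m$ be nonempty closed convex subsets of $\R^N$ with
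$C_j=-C_j$, and let $\xi\sim\mathcal N(0,I_N)$. Then
\[
\E\dist^2\Big(\xi,\bigcap_{j=1}^mC_j\Big)\le\sum_{j=1}^m\E\dist^2(\xi,C_j).
\]
\end{lemma}

By scaling, the same holds for $\eps\xi$. A few comments may be useful
before the proof. For subspaces, the lemma says that codimension is
subadditive. It has no pointwise version, as two nearly parallel lines in
the plane show. It also fails without symmetry: two half-planes that
intersect in a thin wedge give nearly $3/2$ on the left and $1$ on the
right.

The lemma is an analogue of Royen's inequality \cite{Royen}, which says
that $-\log\Prob(\xi\in C)$ is subadditive on the same class of sets.
Combined with Talagrand's transportation inequality \cite{Tal}, Royen's
result bounds our left side by $-2\sum_j\log\Prob(\xi\in C_j)$. That
bound suffices for rates of convergence, but not for the equality in
Theorem \ref{th:lower}: for a slab of large half-width $t$, it is too
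large by a factor of order $t^2$.

We argue by comparison along the heat flow, a method used for other
Gaussian inequalities by Borell \cite{Borell}. The matrix estimate in
Step 2 is a case of Rotfel'd's trace inequality \cite{Rot}.

\begin{proof}
By induction it suffices to treat $m=2$. Let
$f=\frac12\dist^2(\cdot,C_1)$ and $g=\frac12\dist^2(\cdot,C_2)$. These
functions are even and convex. Their gradients are $x-\Pi_1x$ and
$x-\Pi_2x$, where $\Pi_i$ is the projection on $C_i$, and are
$1$-Lipschitz. For $0\le t\le1$ put $f_t(x)=\E f(x+\sqrt t\,\xi)$, and
define $g_t$ likewise. Then $f_t$ and $\nabla f_t$ are jointly continuous
in $(t,x)$, $\nabla f_t$ is $1$-Lipschitz and $\nabla f_t(0)=0$. For
$t>0$ the function is smooth, with
\[
\partial_tf_t=\tfrac12\tr\nabla^2f_t,\qquad0\preceq\nabla^2f_t\preceq I.
\]
The same is true of $g_t$.

\emph{Step 1: an auxiliary function.} Fix $\tau\in(0,1)$. For each
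$(t,x)$, the system
\begin{equation}\label{eq:fixed}
a=\nabla f_t(x-\tau b),\qquad b=\nabla g_t(x-\tau a)
\end{equation}
is the fixed point equation of a contraction with constant $\tau$. It has
a unique solution $(a,b)$, which is continuous on $[0,1]\times\R^N$ and,
by the implicit function theorem, smooth for $t>0$. We have
$\|a\|,\|b\|\le\|x\|/(1-\tau)$; in particular, $a=b=0$ at $x=0$. Define
\[
h_t(x)=f_t(x-\tau b)+g_t(x-\tau a)+\tau\ip ab.
\]
By \eqref{eq:fixed}, the partial derivatives of the right side in $a$ and
in $b$ vanish. Consequently, for $t>0$,
\begin{equation}\label{eq:env}
\nabla h_t=a+b,\qquad\partial_th_t=\tfrac12(\tr H+\tr G),
\end{equation}
where $H=\nabla^2f_t(x-\tau b)$ and $G=\nabla^2g_t(x-\tau a)$.

\emph{Step 2: $h$ is a supersolution of the heat equation.} Let $a'$ and
$b'$ be the Jacobian matrices of $a$ and $b$ in $x$. Differentiating
\eqref{eq:fixed} gives $a'=H(I-\tau b')$ and $b'=G(I-\tau a')$. Put
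\[
U=I-\tau a'-\tau b',\qquad\tilde H=(I-\tau H)^{-1}H,\qquad
\tilde G=(I-\tau G)^{-1}G.
\]
The matrices $\tilde H$ and $\tilde G$ are symmetric and positive
semidefinite. From $a'=H(U+\tau a')$ we get $a'=\tilde HU$, and likewise
$b'=\tilde GU$. Substituting in the definition of $U$,
\[
U=(I+\tau\tilde H+\tau\tilde G)^{-1}\preceq(I+\tau\tilde H)^{-1}=I-\tau H.
\]
Hence $\tr a'=\tr(\tilde HU)\le\tr(\tilde H(I-\tau H))=\tr H$. In the
same way, $\tr b'\le\tr G$. By \eqref{eq:env},
\begin{equation}\label{eq:super}
\partial_th_t\ge\tfrac12\tr\nabla^2h_t .
\end{equation}

\emph{Step 3: integration.} Uniformly in $t$, the function $h_t$ grows at
most quadratically and its gradient at most linearly. The derivatives
$\partial_th_t$ and $\nabla^2h_t=(I-U)/\tau$ are bounded. Therefore
$\Phi(t)=\E h_t(\sqrt{1-t}\,\xi)$ is continuous on $[0,1]$ and
differentiable on $(0,1)$. Gaussian integration by parts and
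\eqref{eq:super} give
\[
\Phi'(t)=\E\big(\partial_th_t-\tfrac12\tr\nabla^2h_t\big)
(\sqrt{1-t}\,\xi)\ge0.
\]
Since $a=b=0$ at the origin, we conclude that
\begin{equation}\label{eq:mono}
\E h_0(\xi)\le h_1(0)=\E f(\xi)+\E g(\xi).
\end{equation}

\emph{Step 4: the limit $\tau\to1$.} At $t=0$, \eqref{eq:fixed} says that
$p=x-\tau b-a$ is the projection of $x-\tau b$ on $C_1$, and that
$q=x-\tau a-b$ is the projection of $x-\tau a$ on $C_2$. Thus
\begin{align*}
h_0(x)&=\tfrac12\|a\|^2+\tfrac12\|b\|^2+\tau\ip ab
=\frac{1+\tau}4\|a+b\|^2+\frac{1-\tau}4\|a-b\|^2\\
&=\frac1{1+\tau}\Big\|x-\frac{p+q}2\Big\|^2+\frac{\|p-q\|^2}{4(1-\tau)}.
\end{align*}
In particular, $h_0\ge0$. Fix $x$. If $h_0(x)$ stays bounded along a
sequence $\tau\uparrow1$, then $p$ and $q$ stay bounded and $p-q\to0$.
Along a subsequence, they converge to a common point of $C_1\cap C_2$.
Hence
\[
\liminf_{\tau\uparrow1}h_0(x)\ge\tfrac12\dist^2(x,C_1\cap C_2).
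\]
The right side of \eqref{eq:mono} does not depend on $\tau$, so Fatou's
lemma finishes the proof.
\end{proof}

\appendix
\section{Auxiliary results}

The first lemma is the Gaussian concentration inequality, followed by
Chernoff's bound; see \cite{Ledoux}.

\begin{lemma}\label{lem:conc}
If $F:\R^N\to\R$ is $1$-Lipschitz, then
$\E e^{tF(\eps\xi)}\le\exp(t\,\E F(\eps\xi)+t^2\eps^2/2)$ for all $t>0$.
Consequently, for all $x\ge0$,
\[
\Prob\Big(F(\eps\xi)>\sqrt{\E F^2(\eps\xi)}+\eps\sqrt{2x}\Big)\le e^{-x}.
\]
\end{lemma}

\begin{lemma}\label{lem:rho}
If $L\ge0$ and $\mu\ge\nu_j(L)$, then $\rho_j(\mu)\le\eps^2e^{-L}/2$.
\end{lemma}

\begin{proof}
By scaling we may take $\eps=1$. Let $t=\sqrt{2L}$ and
$C=C_j(\sqrt{\tr\Psi_j})$. The median of a convex function of a Gaussian
vector does not exceed its mean \cite{Kwapien}, so
$\Prob(\xi\in C)\ge1/2$. The Gaussian isoperimetric inequality
\cite{Ledoux} then gives $\Prob(\dist(\xi,C)>z)\le\Prob(\xi_1>z)$ for all
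$z\ge0$. The set $C_j(\mu)$ contains the closed $t$-neighborhood of $C$.
Therefore
\[
\rho_j(\mu)\le\E(\dist(\xi,C)-t)_+^2\le\E(\xi_1-t)_+^2
=\int_0^\infty\frac{z^2e^{-(z+t)^2/2}}{\sqrt{2\pi}}\,dz
\le\frac12e^{-t^2/2}.\qedhere
\]
\end{proof}

\end{document}
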